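\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\St}{St}
\newcommand{\cK}{\mathcal K}

\title[Sums over the bases of a matroid]{Kneser's theorem for the bases of a matroid: new cases of the Schrijver--Seymour conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schrijver and Seymour conjectured a Kneser-type lower bound for the number of distinct weights of the bases of a matroid whose elements are weighted in an abelian group $G$. For arbitrary matroids the bound was known when $G$ is cyclic of prime power order or has order $pq$. We prove it when $G$ is a product of two cyclic groups of prime power order, and when $|G|$ has at most five prime factors, counted with multiplicity. The proof combines an $e$-transform for matroids with an inequality relative to a subgroup. We do not prove the conjecture for all groups.
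\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sums over the bases of a matroid} All groups in this paper are finite and abelian. The \textit{stabilizer} of $X\subseteq G$ is $\St(X):=\{t\in G:X+t=X\}$, and its elements are the \textit{periods} of $X$. The basic lower bound for a sumset is the following.

\begin{proposition}[Kneser \cite{Kneser}]\label{kneser} If $X$, $Y\subseteq G$ are nonempty and $X+Y$ has no nonzero period, then $|X+Y|\geq|X|+|Y|-1$.
\end{proposition}

Let $M$ be a matroid of rank $r$ on a finite set $E$, with rank function $\rho$ and closure operator $\cl$. Given $w:E\to G$, put
\begin{align*}
w(M):=\Bigl\{\sum_{e\in B}w(e): B \text{ is a basis of } M\Bigr\},\qquad F_S:=\cl(w^{-1}(S))\quad (S\subseteq G),
\end{align*}
and write $F_g$ for $F_{\{g\}}$. Sumsets, sums of $r$ terms of a sequence, and the weights of the spanning trees of a graph are all of the form $w(M)$. In 1990 Schrijver and Seymour proposed a common bound for these sets. We state it in the form given in \cite{DGM}.

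\begin{conjecture}[\cite{SS}]\label{SS} If $H=\St(w(M))$, then
\begin{align}\label{SSineq}
|w(M)|\geq |H|\Bigl(\sum_{Q\in G/H}\rho(F_Q)-r+1\Bigr).
\end{align}
\end{conjecture}

They proved this for groups of prime order. The strongest published result that we know of is due to DeVos, Goddyn and Mohar.

\begin{proposition}[\cite{DGM}]\label{DGM} Inequality \textup{(\ref{SSineq})} holds if $M$ is obtained from a uniform matroid by adding parallel elements. It holds for every matroid if $G$ is cyclic of prime power order, or if $|G|$ is a product of two primes.
\end{proposition}

\subsection{New results} Write $\Omega(G)$ for the number of prime factors of $|G|$, counted with multiplicity. Let $\cK$ be the class of groups $K$ such that $K$ is cyclic of prime power order or $\Omega(K)\leq2$. Thus $\cK$ consists of the groups in Proposition \ref{DGM}. It is closed under taking subgroups and quotients.

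\begin{theorem}\label{main} Conjecture \textup{\ref{SS}} holds for every matroid, provided that at least one of the following is true\textup:
\begin{enumerate}
\item[(C)] $G/C\in\cK$ for some cyclic subgroup $C\leqslant G$ of prime power order.
\item[(L)] $\Omega(G)\leq5$.
\end{enumerate}
\end{theorem}

We deduce this from an inequality which is valid in every ambient group. For $K\leqslant G$, $X\subseteq G$ and $x\in E$, define
\begin{align*}
\Phi_K(X)&:=|X|-|\{Q\in G/K:Q\cap X\neq\varnothing\}|,\\
\Psi_K(X)&:=|X|-|\{Q\in G/K:Q\subseteq X\}|,\\
\nu_K(M)&:=\sum_{g\in G}\rho(F_g)-\sum_{Q\in G/K}\rho(F_Q),\\
\lambda_K(x)&:=|\{Q\in G/K: x\in F_Q, \text{ and } x\notin F_g \text{ for some } g\in Q\}|.
\end{align*}

\begin{theorem}\label{relative} Let $G$ be any finite abelian group, and let $K\leqslant G$ belong to $\cK$. If $w(M)$ has no nonzero period in $K$, then
\begin{enumerate}
\item[(A)] $\Phi_K(w(M))\geq\nu_K(M)$, and
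\item[(B)] $\Psi_K(w(M))\geq\nu_K(M)+\lambda_K(x)$ for every $x\in E$ which is not a loop.
\end{enumerate}
\end{theorem}

\begin{remarks} (i) Theorem \ref{main} falls short of the full conjecture. In \S\ref{stops} we identify the step which fails for other groups.

\smallskip
\noindent (ii) Nothing is assumed about $M$. In particular, it need not be representable.

\smallskip
\noindent (iii) When $K=G$, inequality (A) is (\ref{SSineq}) with $H=\{0\}$. The new cases of the conjecture come from (B), through the term $\lambda_K(x)$. \hfill $\blacksquare$
\end{remarks}

Both theorems are proved in \S\ref{argument}, from lemmas collected in \S\ref{lemmas}. The method resembles that of Griesmer's classification \cite{Griesmer} of the pairs satisfying $m_*(A+B)=m(A)+m(B)$, which builds on work of Kneser and of Grynkiewicz \cite{Grynkiewicz}. There one reduces to a nonextendible pair and applies the $e$-transform. If the transformed sumset acquires a period, nonextendibility passes that period back to the summands, and one counts coset by coset. For a matroid, contraction of an element plays the role of the $e$-transform. The new difficulty is that a single contraction can lower the ranks of many cosets, and $\lambda_K$ measures this loss.

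Consequences and examples appear in \S\ref{consequences} and \S\ref{examples}. The proofs do not depend on them.

\subsection{Context} Contraction together with the Cauchy--Davenport inequality gives the prime case of \cite{SS}. Hamidoune and da Silva \cite{HdS} extended that case to weightings whose nonzero differences each generate $G$, and studied equality. The device of proving a stronger statement relative to a subgroup, by induction on the subgroup, appears in \cite{DGM}, for sums of terms of a sequence.

Interest in Conjecture \ref{SS} has been renewed by algorithmic work on bases of prescribed weight. Liu and Xu \cite{LiuXu} showed that it implies a proximity property of such bases; see also \cite{GMOSY}. Liu, Oki and Xu \cite{LOX} recently proved that property by a route which avoids the conjecture.

\section{Terminology, notation, and background}

We assume the elements of matroid theory, as in \cite{Oxley}.

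\subsection{Subgroups} A set $X$ is \textit{$K$-periodic} if $K\leqslant\St(X)$. This includes the empty set. We have
\begin{align*}
\Phi_K(X)=\sum_{Q\in G/K}\max\{|X\cap Q|-1,0\},\qquad
\Psi_K(X)=\sum_{Q\in G/K}\min\{|X\cap Q|,|K|-1\},
\end{align*}
so both quantities are nondecreasing in $X$. When a subgroup $H\leqslant K$ is fixed, $\overline X$ denotes the image of $X$ in $G/H$, and $X^\circ\subseteq G/H$ denotes the set of $H$-cosets contained in $X$. The definitions give
\begin{align}\label{tower}
\Phi_K(X)=\Phi_H(X)+\Phi_{K/H}(\overline X),\qquad \Psi_K(X)=\Psi_H(X)+\Psi_{K/H}(X^\circ).
\end{align}

\subsection{Labelled matroids} It is convenient to let an element carry several weights, or none. A \textit{labelled matroid} is a finite matroid $M$ together with flats $F_g$, $g\in G$, whose union spans $M$. We put $F_S:=\cl(\bigcup_{g\in S}F_g)$ and
\begin{align*}
w(M):=\{g_1+\dots+g_r: \text{there is a basis } \{e_1,\dots,e_r\} \text{ with } e_i\in F_{g_i}\text{ for all } i\}.
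\end{align*}
In rank zero, $w(M)=\{0\}$.

\begin{lemma}\label{closure} Suppose $F_g=\cl(S_g)$ for each $g$. Then $w(M)$ is unchanged if we require $e_i\in S_{g_i}$ in its definition.
\end{lemma}

\begin{proof} The element $e_i$ lies outside the hyperplane spanned by the rest of the basis. Hence so does some element of $S_{g_i}$, and this element can replace $e_i$. Make the replacements one at a time.
\end{proof}

Taking $S_g=w^{-1}(g)$, we see that the notation agrees with that of the introduction. We prove Theorems \ref{main} and \ref{relative} for labelled matroids.

For $H\leqslant G$, let $M^H$ be $M$ labelled by $G/H$, with flats $F_Q$. Lemma \ref{closure} shows that $w(M^H)=\overline{w(M)}$. If $H\leqslant K$, then
\begin{align}\label{nutower}
\nu_K(M)=\nu_H(M)+\nu_{K/H}(M^H).
\end{align}
For a nonloop $e$, the contraction $M/e$ is taken on the same ground set, with $e$ as a loop, and is labelled by the flats $\cl(F_g\cup\{e\})$. The operations $M\mapsto M^H$ and $M\mapsto M/e$ commute. Finally, put
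\begin{align*}
A_e:=\{g\in G:e\in F_g\},\qquad \Gamma_K(e):=\{Q\in G/K: e\in F_Q,\ Q\cap A_e=\varnothing\}.
\end{align*}
If $A_e$ is $K$-periodic, then $\lambda_K(e)=|\Gamma_K(e)|$.

\subsection{A linear form of Kneser's theorem} For subspaces $S$, $T$ of the algebra $\mathbb C^n$, let $ST$ denote the span of the products $st$.

\begin{proposition}[\cite{MZ}, Theorem 3.3]\label{MZ} If $S$ and $T$ each contain an invertible element, then
$\dim ST\geq\dim S+\dim T-\dim\{u\in\mathbb C^n:uST\subseteq ST\}$.
\end{proposition}

The last space is a unital subalgebra of $\mathbb C^n$. There are only finitely many of these, one for each partition of the coordinates.

\section{Consequences of Theorem \ref{main}}\label{consequences}

\begin{corollary} Conjecture \textup{\ref{SS}} holds for every matroid over each of the following groups\textup:
\begin{enumerate}
\item[(a)] $\mathbb Z/p^a\mathbb Z\times\mathbb Z/q^b\mathbb Z$, for all primes $p$, $q$, equal or not, and all $a$, $b$\textup;
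\item[(b)] every abelian group of order less than $64$\textup;
\item[(c)] every cyclic group of order less than $360$.
\end{enumerate}
\end{corollary}

\begin{proof} Part (a) follows from (C), and (b) from (L). The only integers below $360$ with at least six prime factors and at least three distinct ones are $240=16\cdot15$ and $336=16\cdot21$. The cyclic groups of these orders satisfy (C).
\end{proof}

\begin{corollary} Let $G$ satisfy \textup{(C)} or \textup{(L)}. Suppose that $\sum_{Q\in G/H}\rho(F_Q)\geq r-1+[G:H]$ for every $H\leqslant G$. Then every element of $G$ is the weight of a basis.
\end{corollary}

\begin{proof} Take $H=\St(w(M))$ in (\ref{SSineq}).
\end{proof}

\section{Examples}\label{examples}

\subsection{Sumsets} Let $M$ be the direct sum of two parallel classes, whose elements have the weights in $X$ and in $Y$ respectively. Then $w(M)=X+Y$, and Conjecture \ref{SS} reduces to Proposition \ref{kneser}. If $e$ is a new element in general position in $M$, then $A_e=X\cap Y$ and $w(M/e)=X\cup Y$. This is the Dyson transform of $(X,Y)$.

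\subsection{When every transform is periodic}\label{eight} Let $E=G=(\mathbb Z/2\mathbb Z)^3$, and let $w$ be the identity. Let $M$ have rank two, with parallel classes
\begin{align*}
\{000,001\},\quad\{010,110\},\quad\{101,111\},\quad\{011,100\}.
\end{align*}
Then $w(M)=G\setminus\{0\}$, and equality holds in (\ref{SSineq}). Each set $A_e+w(M/e)$ is periodic and has only six elements, so no single transform proves the bound.

Take $x=000$ and $K=\{000,001\}$. Then $\nu_K(M)=1$, $\lambda_K(x)=3$ and $\Psi_K(w(M))=4$. Thus (B) is sharp here, and most of its right-hand side comes from $\lambda_K(x)$.

\section{Lemmas}\label{lemmas}

\subsection{Two inequalities for sumsets} In this subsection $K$ is an arbitrary subgroup of $G$.

\begin{lemma}\label{sets} Let $X$, $Y\subseteq G$ be nonempty, and suppose that $X+Y$ has no nonzero period in $K$. Then
\begin{align}
\Phi_K(X+Y)&\geq\Phi_K(X)+\Phi_K(Y),\label{weak}\\
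\Psi_K(X+Y)&\geq\Phi_K(X)+\Psi_K(Y).\label{strong}
\end{align}
\end{lemma}

\begin{proof} Put $W=X+Y$. We work in the group algebra $\mathbb C[G]\cong\mathbb C^{|G|}$. Let $\pi:\mathbb C[G]\to\mathbb C[G/K]$ be the natural homomorphism. For $D\subseteq G$, let $[D]$ be the span of $D$, and let $[D]':=[D]\cap\ker\pi$. Then $\dim[D]'=\Phi_K(D)$.

Suppose that (\ref{weak}) fails. The pairs of invertible elements $(u,v)\in[X]\times[Y]$ form a nonempty Zariski open set. For such a pair put $S=[X]'+\mathbb Cu$ and $T=[Y]'+\mathbb Cv$. These spaces have dimensions $\Phi_K(X)+1$ and $\Phi_K(Y)+1$, since $\pi(u)$ and $\pi(v)$ are nonzero. As $\ker\pi$ is an ideal,
\begin{align*}
ST\subseteq[W]'+\mathbb Cuv.
\end{align*}
By Proposition \ref{MZ}, the subalgebra $R$ stabilizing $ST$ has dimension at least two. For $s\in R$ we have $\pi(s)\pi(uv)\in\mathbb C\pi(uv)$, so $\pi(s)$ is a scalar. Hence $R\cap\ker\pi\neq\{0\}$.

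There are finitely many possibilities for $R$, so one of them occurs for a Zariski dense set of pairs $(u,v)$. (A pigeonhole argument of this kind is used in \cite{HLX}.) Fix a nonzero $s\in R\cap\ker\pi$ for this $R$. Then $suv\in[W]$ for a dense set of pairs, hence for all pairs, and so $s[W]\subseteq[W]$. It follows that every element of the support of $s$ is a period of $W$. Since $\pi(s)=0$, two elements of the support lie in the same coset of $K$. Their difference is a nonzero period of $W$ in $K$, a contradiction.

For (\ref{strong}) we may assume $K\neq\{0\}$, so that $Z:=-(G\setminus W)$ is nonempty. Put $N=(|K|-1)[G:K]$. Every $D\subseteq G$ satisfies $\Phi_K(-(G\setminus D))=N-\Psi_K(D)$. Now $X+Z$ is disjoint from $-Y$. If $t$ is a period of $X+Z$, then $Z+t$ is disjoint from $-W$, so $t$ is a period of $W$. We may therefore apply (\ref{weak}) to $X$ and $Z$, obtaining
\begin{align*}
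\Phi_K(X)+N-\Psi_K(W)\leq\Phi_K(X+Z)\leq N-\Psi_K(Y). &\qedhere
\end{align*}
\end{proof}

\subsection{The $e$-transform} We call $(A_e,M/e)$ the \textit{$e$-transform} of $M$.

\begin{lemma}\label{transform} For every nonloop $e$ and every $K\leqslant G$,
\begin{align}
A_e+w(M/e)&\subseteq w(M),\label{et1}\\
\sum_{g\in G}\rho(F_g)&=|A_e|+\sum_{g\in G}\rho_{M/e}(F_g),\label{et2}\\
\nu_K(M)+\lambda_K(e)&=\Psi_K(A_e)+\nu_K(M/e).\label{et3}
\end{align}
\end{lemma}

\begin{proof} By Lemma \ref{closure}, each element of $w(M/e)$ is realized by a basis of $M/e$ whose elements lie in the original flats $F_g$. Adjoining $e$ gives (\ref{et1}). Contraction lowers the rank of $F_S$ by one if $e\in F_S$, and leaves it unchanged otherwise. This gives (\ref{et2}). It also gives (\ref{et3}), because the cosets $Q$ with $e\in F_Q$ are those contained in $A_e$ together with those counted by $\lambda_K(e)$.
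\end{proof}

\subsection{Nonextendibility} An \textit{extension} of $M$ is a labelled matroid $M'$ of the same rank, having $M$ as a restriction, with $F_g'\supseteq F_g$ for all $g$. We call $M$ \textit{nonextendible} if no extension with $w(M')=w(M)$ has a larger value of $\sum_g\rho(F_g)$. The \textit{support} of $M$ is $\Sigma:=\{g:\rho(F_g)>0\}$.

\begin{lemma}\label{extend} Every labelled matroid has a nonextendible extension with the same set of weights, in which each $g$ in the support has an element $e_g$ satisfying
\begin{align}\label{free}
A_{e_g}=\{h\in G:F_h\supseteq F_g\}.
\end{align}
Passing to an extension does not decrease $\nu_K(M)$, nor $\nu_K(M)+\lambda_K(x)$.
\end{lemma}

\begin{proof} The sum $\sum_g\rho(F_g)$ is at most $r|G|$, so there is a nonextendible extension with the same weights. For each $g$ in its support, add an element $e_g$ freely to the flat $F_g$ (a principal extension), and replace all the flats $F_h$ by their closures. This gives (\ref{free}). It changes neither the ranks of the $F_h$ nor, by Lemma \ref{closure}, the set of weights. Nonextendibility is therefore preserved.

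Any extension is reached by first enlarging the ground set, which changes none of the quantities, and then repeatedly replacing some $F_g$ by $\cl(F_g\cup\{e\})$ with $e\notin F_g$. Such a step raises $\rho(F_g)$ by one, and raises $\rho(F_Q)$ by at most one, where $Q=g+K$. So $\nu_K$ does not decrease. The step can lower $\lambda_K(x)$ only by one, and only if $x\in F_Q$ and $x\in\cl(F_g\cup\{e\})\setminus F_g$. In that case $e\in\cl(F_g\cup\{x\})\subseteq F_Q$, so $\nu_K$ increases by one.
\end{proof}

For the rest of \S\ref{lemmas}, $M$ has positive rank, is nonextendible, and has elements $e_g$ as in (\ref{free}). We write
\begin{align*}
W:=w(M),\qquad H_g:=\St(A_{e_g})\quad(g\in\Sigma).
\end{align*}

\begin{lemma}\label{periods} \textup{(a)} For every nonloop $e$, we have $A_e=\{g:g+w(M/e)\subseteq W\}$.

\textup{(b)} Suppose $A_e\neq\varnothing$ and $H\leqslant\St(A_e)$. Then the set $V:=\overline{A_e}+w(M^H/e)\subseteq G/H$ is contained in $W^\circ$, and $\St(V)=\St(A_e)/H$.

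\textup{(c)} If $g\in\Sigma$ and $t\in H_g$, then $F_g\subseteq F_{g+t}$. Consequently $\bigcap_{g\in\Sigma}H_g\leqslant\St(W)$.
\end{lemma}

\begin{proof} (a) One inclusion is (\ref{et1}). Suppose $g+w(M/e)\subseteq W$. By Lemma \ref{closure}, replacing $F_g$ by $\cl(F_g\cup\{e\})$ creates no new weights. Hence $e\in F_g$, by nonextendibility.

(b) The set $A_e+w(M/e)$ is $H$-periodic, lies in $W$, and has image $V$. If $t$ is one of its periods, then (a) gives $A_e+t\subseteq A_e$. Conversely, every period of $A_e$ is a period of the sum.

(c) We have $g\in A_{e_g}$, and so $g+t\in A_{e_g}$. Thus in any basis we may change the weight of an element from $g$ to $g+t$.
\end{proof}

\subsection{The choice of transform} Let $K\leqslant G$ be nontrivial, and suppose that $W$ has no nonzero period in $K$. By Lemma \ref{periods}(c), no nontrivial subgroup of $K$ lies in every $H_g$.

Let $h\in\Sigma$ and $H:=K\cap H_h$. We call $h$ \textit{admissible} for $K$ if $H\neq K$, and either $H=\{0\}$ or both of the following hold:
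\begin{enumerate}
\item[(i)] $F_h$ is maximal under inclusion among the flats $F_g$ with $g\in\Sigma$ and $K\not\leqslant H_g$;
\item[(ii)] each $g\in\Sigma$ satisfies $H\leqslant H_g$ or $K\leqslant H+H_g$.
\end{enumerate}

\begin{lemma}\label{exists} If $K\in\cK$, there is an admissible $h$ for which $H=\{0\}$ or $K/H$ has prime order.
\end{lemma}

\begin{proof} We are done if $K\cap H_g=\{0\}$ for some $g$. This happens when $K$ is cyclic of prime power order, since $K$ then has a unique minimal subgroup. Otherwise $\Omega(K)=2$. Choose $h$ satisfying (i), so that $H$ and $K/H$ have prime order. If $H\not\leqslant H_g$, then $H$ and the nontrivial group $K\cap H_g$ generate $K$. This is (ii).
\end{proof}

\begin{lemma}\label{admissible} Let $h$ be admissible for $K$, and put $b=e_h$ and $H=K\cap H_h$.

\textup{(a)} Every member of $\Gamma_H(b)$ is contained in a member of $\Gamma_K(b)$.

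\textup{(b)} Let $x$ be a nonloop, and suppose that $Q\in\Gamma_K(x)$ meets $A_b$. Then $x\notin\cl(F_P\cup\{b\})$ for some $H$-coset $P\subseteq Q$.
\end{lemma}

\begin{proof} Suppose first that $H=\{0\}$. Then $\Gamma_H(b)$ is empty. In (b) we take $P=\{a\}$ with $a\in Q\cap A_b$, for which $\cl(F_a\cup\{b\})=F_a$ does not contain $x$. So we may assume (i) and (ii).

(a) Let $P\in\Gamma_H(b)$, and suppose that there is an $a\in A_b\cap(P+K)$. Fix $c\in P$. Since $c\notin A_b$, Lemma \ref{periods}(a) gives $y\in w(M/b)$ with $c+y\notin W$. Write $y=g_2+\dots+g_r$, where $\{b,f_2,\dots,f_r\}$ is a basis and $f_i\in F_{g_i}$.

As $b\in F_P$, there are $c'\in P$ and $f\in F_{c'}$ such that $\{f,f_2,\dots,f_r\}$ is also a basis. Here $r\geq2$, since otherwise $f$ is parallel to $b$ and $c'\in A_b$. Apply Lemma \ref{periods}(c) to $f_2$ in each of the two bases. Since $a+H\subseteq A_b$, we get
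\begin{align*}
c'+y+H_{g_2}\subseteq W\qquad\text{and}\qquad a+y+H+H_{g_2}\subseteq W.
\end{align*}
If $H\leqslant H_{g_2}$, the first set contains $c+y$. If $K\leqslant H+H_{g_2}$, the second one does. By (ii) we have a contradiction.

(b) We claim that $F_a=F_h$ for all $a\in Q\cap A_b$. If not, then $F_a\supsetneq F_h$ for some $a\in Q$, and (i) gives $K\leqslant H_a$. By Lemma \ref{periods}(c), $F_{a'}\supseteq F_a$ for every $a'\in Q$. The same argument then applies to each $a'$, so these flats all equal $F_Q$. This contradicts $Q\in\Gamma_K(x)$.

Now let $P$ be an $H$-coset in $Q\cap A_b$, and let $a\in P$. Then $\cl(F_P\cup\{b\})=F_h=F_a$, which does not contain $x$.
\end{proof}

\subsection{The key lemma}\label{keysection} Keep $K$, $h$, $b$ and $H$ as in Lemma \ref{admissible}. Put
\begin{align*}
q:=[K:H],\qquad \gamma:=|\Gamma_K(b)|,\qquad V:=\overline{A_b}+w(M^H/b).
\end{align*}
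By Lemma \ref{periods}(b), $V\subseteq W^\circ$, and $V$ has no nonzero period in $K/H$. Hence $w(M^H/b)$ has none either. By Lemma \ref{admissible}(a),
\begin{align}\label{fewlost}
\lambda_H(b)\leq q\gamma.
\end{align}
Exactly $|\overline{A_b}|+\lambda_H(b)$ cosets $P$ of $H$ satisfy $b\in F_P$. The cosets $Q$ of $K$ with $b\in F_Q$ are those meeting $A_b$, together with $\gamma$ others. Therefore
\begin{align}\label{count}
\Phi_{K/H}(\overline{A_b})+\nu_{K/H}(M^H/b)=\nu_{K/H}(M^H)-\lambda_H(b)+\gamma.
\end{align}

\begin{lemma}\label{key} Suppose that \textup{(B)} holds for the subgroup $H$ and the matroid $M$, and also for the subgroup $K/H$ and the matroid $M^H/b$. Then $\Psi_K(W)\geq\nu_K(M)+\lambda_K(x)$ for every nonloop $x$ such that $A_x$ is $K$-periodic.
\end{lemma}

\begin{proof} Since $A_b$ is not $K$-periodic, $x$ is not parallel to $b$. So $x$ is a nonloop of $M/b$. Let $\mathcal J$ be the set of $Q\in\Gamma_K(x)$ such that $x\in\cl(F_P\cup\{b\})$ for every $H$-coset $P\subseteq Q$. The other members of $\Gamma_K(x)$ are counted by $\lambda_{K/H}(x)$, computed in $M^H/b$. Applying (\ref{strong}), then (B) for $M^H/b$, and then (\ref{count}), we find
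\begin{align*}
\Psi_{K/H}(W^\circ)\geq\Psi_{K/H}(V)\geq\nu_{K/H}(M^H)-\lambda_H(b)+\gamma+\lambda_K(x)-|\mathcal J|.
\end{align*}
We may apply (B) for $H$ to either $b$ or $x$, so
\begin{align*}
\Psi_H(W)\geq\nu_H(M)+\max\{\lambda_H(b),\lambda_H(x)\}.
\end{align*}
Add these inequalities, using (\ref{tower}) and (\ref{nutower}). With $d:=|\mathcal J|-\gamma$, the result is
\begin{align}\label{slack}
\Psi_K(W)\geq\nu_K(M)+\lambda_K(x)-d+\max\{0,\lambda_H(x)-\lambda_H(b)\}.
\end{align}

\smallskip
\noindent\textit{Claim.} $\lambda_H(x)-\lambda_H(b)\geq qd$.

\smallskip
\noindent\textit{Proof of Claim.} The sets $A_x$ and $A_b$ are $H$-periodic, so we must compare $|\Gamma_H(x)|$ with $|\Gamma_H(b)|$. We do this within each coset $Q$ of $K$.

Let $Q\in\mathcal J\setminus\Gamma_K(b)$. By Lemma \ref{admissible}(b), $Q$ misses $A_b$, and so $b\notin F_Q$. Every $H$-coset $P\subseteq Q$ has $x\in F_P$, since otherwise $b\in\cl(F_P\cup\{x\})\subseteq F_Q$. Thus $Q$ contributes $q$ to the difference.

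Let $Q\in\mathcal J\cap\Gamma_K(b)$. If $P\subseteq Q$ and $b\in F_P$, then $x\in F_P$. So $Q$ contributes at least $0$.

A coset in $\Gamma_K(b)\setminus\mathcal J$ contributes at least $-q$. Every remaining coset contributes at least $0$, by Lemma \ref{admissible}(a). Since $d=|\mathcal J\setminus\Gamma_K(b)|-|\Gamma_K(b)\setminus\mathcal J|$, the claim follows. \hfill$\square$

\smallskip
By the claim, the maximum in (\ref{slack}) is at least $d$, whatever the sign of $d$.
\end{proof}

\section{The main argument}\label{argument}

\subsection{Proof of Theorem \ref{relative}} We use induction on $|K|$ and, for fixed $|K|$, on $r$. The ambient group is arbitrary. If $K=\{0\}$ or $r=0$ there is nothing to prove. By Lemma \ref{extend}, we may assume that $M$ is nonextendible and has elements $e_g$ as in (\ref{free}). Put $W=w(M)$.

\subsubsection*{Proof of \textup{(B)}} If $A_x$ is $K$-periodic, choose an admissible $h$ by Lemma \ref{exists}. The two hypotheses of Lemma \ref{key} hold by induction, and that lemma gives (B).

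Otherwise $A_x$ is nonempty, and $H:=K\cap\St(A_x)$ is a proper subgroup of $K$. By (B) for $H$ and (\ref{et3}),
\begin{align*}
\Psi_H(W)\geq\Psi_H(A_x)+\nu_H(M/x).
\end{align*}
By Lemma \ref{periods}(b), the set $\overline{A_x}+w(M^H/x)$ lies in $W^\circ$ and has no nonzero period in $K/H$. So (\ref{strong}) and (A) for $M^H/x$ give
\begin{align*}
\Psi_{K/H}(W^\circ)\geq\Psi_{K/H}(\overline{A_x})+\nu_{K/H}(M^H/x).
\end{align*}
Adding, and noting that $\overline{A_x}=A_x^\circ$, we obtain $\Psi_K(W)\geq\Psi_K(A_x)+\nu_K(M/x)$. By (\ref{et3}) this is (B).

\subsubsection*{Proof of \textup{(A)}} Choose $h$ by Lemma \ref{exists}, and use the notation of \S\ref{keysection}. From (\ref{weak}), (A) for $M^H/b$, and (\ref{count}), we get
\begin{align}\label{Vbound}
\Phi_{K/H}(V)\geq\nu_{K/H}(M^H)-\lambda_H(b)+\gamma.
\end{align}
If $H=\{0\}$, then $V\subseteq W$ and $\lambda_H(b)=0$, so we are done. Assume now that $H\neq\{0\}$, so that $q$ is prime.

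If $\overline W$ is not $K/H$-periodic, it has no nonzero period in $K/H$. We then add (A) for $H$ and $M$ to (A) for $K/H$ and $M^H$, and use (\ref{tower}) and (\ref{nutower}).

So suppose that $\overline W$ is $K/H$-periodic. Let $m$ be the number of cosets of $K$ meeting $W$, and let $v$ be the number of cosets of $K/H$ meeting $V$.

\smallskip
\noindent\textit{Case 1: $m\leq v+\gamma$.} By (B) for $H$ and (\ref{Vbound}),
\begin{align*}
|W|=\Psi_H(W)+|W^\circ|\geq\nu_H(M)+\lambda_H(b)+|V|\geq\nu_K(M)+\gamma+v\geq\nu_K(M)+m.
\end{align*}

\noindent\textit{Case 2: $m>v+\gamma$.} We have $\Phi_{K/H}(V)\leq(q-1)v$. Hence (\ref{Vbound}) and (\ref{fewlost}) give
\begin{align*}
\nu_{K/H}(M^H)\leq(q-1)(v+\gamma)\leq(q-1)m=\Phi_{K/H}(\overline W).
\end{align*}
Adding (A) for $H$ completes the proof. \hfill$\square$

\subsection{Proof of Theorem \ref{main}}\label{proofmain} Conditions (C) and (L) both pass to quotients. Replacing $M$ by $M^{\St(w(M))}$, we may therefore assume that $W=w(M)$ has no nonzero period. We must show that
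\begin{align}\label{goal}
|W|\geq\sum_{g\in G}\rho(F_g)-r+1.
\end{align}
We use induction on $r$, for all the groups in the theorem at once. The inequality is trivial if $r=0$ or $G=\{0\}$, so we exclude these cases. Then $W\neq G$. As before, we may assume that $M$ is nonextendible and has elements $e_g$. Lemma \ref{periods}(c) gives
\begin{align}\label{nocommon}
\bigcap_{g\in\Sigma}H_g=\{0\}.
\end{align}

\noindent\textit{Claim.} There is a $g\in\Sigma$ such that (B) holds with $K=H_g$ and $x=e_g$.

\smallskip
\noindent\textit{Proof of Claim.} If some $H_g$ belongs to $\cK$, apply Theorem \ref{relative}. This covers (C). Indeed, the subgroups of $C$ form a chain, so (\ref{nocommon}) yields a $g$ with $H_g\cap C=\{0\}$. This $H_g$ embeds in $G/C$.

Assume now that $\Omega(G)\leq5$ and that $\Omega(H_g)\geq3$ for all $g\in\Sigma$. We first note that $H_g+H_{g'}\neq G$ for all $g$, $g'\in\Sigma$. If $\rho(F_g\cup F_{g'})\geq2$, then some weight is realized by a basis using both $g$ and $g'$. By Lemma \ref{periods}(c), $W$ then contains a coset of $H_g+H_{g'}$. Otherwise $F_g=F_{g'}$, so $H_g=H_{g'}$, and $W$ contains a coset of this group. In both cases the assertion follows from $W\neq G$.

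Thus any two distinct groups $H_g$ have a sum with $\Omega=4$. By (\ref{nocommon}) there are at least two such groups. We show that they all lie in one subgroup $L$ with $\Omega(L)=4$.

This is clear if some $\Omega(H_g)=4$. Otherwise every $H_g$ has $\Omega=3$, and any two distinct ones meet in a subgroup with $\Omega=2$. Take two distinct ones, $H'$ and $H''$, and put $L=H'+H''$ and $D=H'\cap H''$. Suppose that $H_g\not\leqslant L$. Then $\Omega(H_g\cap L)\leq2$, so
\begin{align*}
H_g\cap L=H_g\cap H'=H_g\cap H''=D.
\end{align*}
If such a $g$ exists, every $H_{g'}\leqslant L$ meets $H_g$ in $D$. So all the groups contain $D$, contrary to (\ref{nocommon}).

Each $H_g$ is therefore equal to $L$ or of prime index in $L$. Choose $g$ with $K:=H_g\neq L$, and put $x=e_g$, so that $A_x$ is $K$-periodic. Choose $h$ satisfying condition (i) in the definition of admissibility. Then $H=K\cap H_h$ has $\Omega(H)=2$, and $K/H$ has prime order. If $H\not\leqslant H_{g'}$, then $H+H_{g'}=L\geqslant K$. So $h$ is admissible for $K$. Both $H$ and $K/H$ belong to $\cK$, and Theorem \ref{relative} supplies the hypotheses of Lemma \ref{key}. That lemma proves the claim. \hfill$\square$

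\smallskip
Take $K$ and $x$ from the claim, and form $\overline{A_x}$ and $W^\circ$ in $G/K$. Since $A_x$ is $K$-periodic, (B) and (\ref{et3}) say that
\begin{align*}
|W|-|W^\circ|\geq|A_x|-|\overline{A_x}|+\sum_{g\in G}\rho_{M/x}(F_g)-\sum_{Q\in G/K}\rho_{M/x}(F_Q).
\end{align*}
By Lemma \ref{periods}(b), $\overline{A_x}+w(M^K/x)$ lies in $W^\circ$ and has no nonzero period. Proposition \ref{kneser} and the induction hypothesis in rank $r-1$ give
\begin{align*}
|W^\circ|\geq|\overline{A_x}|+|w(M^K/x)|-1\geq|\overline{A_x}|+\sum_{Q\in G/K}\rho_{M/x}(F_Q)-r+1.
\end{align*}
Adding the last two displays and using (\ref{et2}), we obtain (\ref{goal}). \hfill$\square$

\section{When $G$ satisfies neither (C) nor (L)}\label{stops}

The last paragraph of \S\ref{proofmain} works in every group. So Conjecture \ref{SS} would follow in full if inequality (B) held for every subgroup $K$.

The restriction to $\cK$ enters our proof of (B) through condition (ii), which is needed for Lemma \ref{admissible}(a). That statement can fail as soon as $\Omega(K)=3$. In the example of \S\ref{eight}, take $K=G$ and any $b$. Then $\Gamma_K(b)$ is empty, while $\Gamma_H(b)$ has three members. In such a situation the claim in Lemma \ref{key} acquires an error term, because (B) credits the cosets lost at $b$ or those lost at $x$, but not both. We have not been able to prove a version of (B) which credits several elements at once and survives the induction.

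\end{document}
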